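\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Cech}{\check C}
\newcommand{\lqgr}{\text{-}\mathsf{qgr}}
\newcommand{\lcoh}{\text{-}\mathsf{coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
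\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{\mathbf{Char}}
\DeclareMathOperator{\chdim}{chdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Germ}{Germ}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\begin{document}
\title{Duality and characteristic varieties for almost commutative $\Z$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a filtered $\Z$-algebra whose associated graded algebra comes from a finitely generated commutative graded algebra. With no further hypothesis, we construct a dualizing complex for $S$, prove the Auslander condition and the double Ext spectral sequence, and show that the characteristic variety of an irreducible representation is equidimensional and connected in codimension one. This removes the Morita, Gorenstein, normality and birationality assumptions from a theorem of Gordon and Stafford and strengthens its conclusion. The auxiliary $\Z$-algebra in their theorem is replaced by an algebra constructed from $S$. An example shows that, in our generality, an auxiliary $\Z$-algebra need not exist.
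\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setup}
Fix a field $\kk$. By a \emph{$\Z$-algebra} we mean a $\kk$-algebra $S=\bigoplus_{p\geq q\geq0}S_{p,q}$ with matrix multiplication and with each $S_{p,p}$ unital. A commutative graded algebra $R=\bigoplus_{n\geq0}R_n$ gives the $\Z$-algebra $\Delta(R)$ with $\Delta(R)_{p,q}=R_{p-q}$. Our only standing hypothesis is the following.
\begin{itemize}
\item[(H)] $S$ has an exhaustive $\N$-filtration with $\gr S\cong\Delta(R)$, where $R$ is a finitely generated commutative $\kk$-algebra.
\end{itemize}
It is understood that the filtration degree corresponds to a second grading on $R$, called the \emph{weight}. Set $X=\Proj R$, which we take to be nonempty, and $d=\dim X$.

Let $S\lqgr$ be the category of finitely generated graded left $S$-modules $M=\bigoplus_{p\geq 0}M_p$ modulo the \emph{torsion} ones, those with $M_p=0$ for $p\gg0$. If $\MM\in S\lqgr$ is represented by a module $M$ with a good filtration, its \emph{characteristic variety} $\Char\MM$ is the support of $\gr M$ in $X$. Write $\chdim\MM=\dim\Char\MM$, with $\dim\emptyset=-\infty$. The object $\MM$ is \emph{$s$-homogeneous} if $\chdim\NN=s$ for every nonzero subobject $\NN$.

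\subsection{}\label{GS}
The main result of Gordon and Stafford \cite[Theorem~1.5]{GS} provides a double Ext spectral sequence and an Auslander condition for $S\lqgr$, and deduces that irreducible objects have equidimensional characteristic varieties. They assume:
\begin{itemize}
\item[(H1)] for large $p\geq q$, the $S_{p,q}$ define compatible Morita equivalences;
\item[(H2)] $R$ is a domain, generated in degree one over $R_0$;
\item[(H3)] there is a second $\Z$-algebra $T$ satisfying (H1) and (H2), with $T_{0,0}=S_{0,0}^{\rm op}$ and with $\gr(S_{p,0}\otimes_{S_{0,0}}T_{q,0})=R_{p+q}$ for large $p,q$;
\item[(H4)] $X$ is Gorenstein, $\Spec R_0$ is normal, and $X\to\Spec R_0$ is birational.
\end{itemize}
We show that (H) suffices for the whole theory, and that characteristic varieties satisfy a condition stronger than equidimensionality.

\subsection{}\label{thmA}
An equidimensional variety of dimension $s$ is \emph{connected in codimension one} if it cannot be written as $V\cup W$, where $V$ and $W$ are nonempty unions of irreducible components and $\dim(V\cap W)\leq s-2$.

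\begin{theorem}
Let $S$ satisfy {\rm(H)} and let $0\neq\MM\in S\lqgr$.
\begin{enumerate}
\item $\MM$ is $s$-homogeneous if and only if it is represented by a module $M$ with a good filtration such that every associated prime of $\gr M$ in $X$ has dimension $s$.
\item Suppose that $\MM$ is $s$-homogeneous and that $\Char\MM=V\cup W$, where $V,W$ are unions of irreducible components with $\dim(V\cap W)\leq s-2$. Then $\MM$ contains a direct sum $\MM_V\oplus\MM_W$ with
$$\Char\MM_V=V,\qquad\Char\MM_W=W,\qquad\Char\bigl(\MM/(\MM_V\oplus\MM_W)\bigr)\subseteq V\cap W.$$
\item If $\MM$ is irreducible, or more generally homogeneous and uniform, then $\Char\MM$ is equidimensional and connected in codimension one.
\end{enumerate}
\end{theorem}

Part (1) characterises the homogeneous objects, a point left open in \cite[8.1]{GS}. Part (3) strengthens the conclusion of \cite{GS} even under (H1--H4), for instance for Cherednik algebras.

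\subsection{}\label{thmB}
Finitely generated right $S$-modules are torsion, so a duality needs a different target. A \emph{partner} for $S$ is a $\Z$-algebra $T$ satisfying (H) for the same $R$, together with a well-filtered $S\otimes T$-module $B$ such that, for some $e\geq0$,
$$\gr B_{p,q}\cong R_{p+q+e}\qquad(p,q\geq0),$$
where $\gr S$ and $\gr T$ act by multiplication. After truncating $S$ and $T$, Hypothesis (H3) provides a partner. We allow ourselves to replace a partner by a truncation $T_{\geq c}$. This increases $e$ and leaves $T\lqgr$ unchanged \cite[Lemma~2.7]{GS}. For a partner we write $T\lcoh=T\lqgr$.

For an arbitrary $S$ satisfying (H), we construct in Section~\ref{sec-micro} a \emph{microlocal algebra} $T$ and an abelian category $T\lcoh$ of $T$-modules. Its objects can be thought of as coherent right modules over a quantization of $X$, and they also have characteristic varieties in $X$.

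\begin{theorem}
Let $S$ satisfy {\rm(H)}, and let $T$ be its microlocal algebra or any partner. There is a bounded complex $\XX$ of $S\otimes T$-modules such that $\Ext^i_S(-,\XX)$ and $\Ext^i_T(-,\XX)$ induce contravariant functors $\EE^i_S:S\lqgr\to T\lcoh$ and $\EE^i_T:T\lcoh\to S\lqgr$. They vanish unless $0\leq i\leq d$, and the following hold for $\MM\in S\lqgr$.
\begin{enumerate}
\item There is a convergent spectral sequence
$$E_2^{p,-q}=\EE_T^p\EE_S^q(\MM)\ \Longrightarrow\ \begin{cases}\MM&\text{if }p=q,\\0&\text{otherwise.}\end{cases}$$
\item If $\NN$ is a subobject of $\EE^q_S(\MM)$, then $\EE^p_T(\NN)=0$ for $p<q$.
\item If $\MM\neq0$, then $\min\{i:\EE^i_S(\MM)\neq0\}+\chdim\MM=d$.
\end{enumerate}
The same statements hold with the two categories interchanged. Furthermore:
\begin{enumerate}\setcounter{enumi}{3}
\item Suppose that $T$ is a partner, that $R$ is generated in degree one, and that $X$ is Cohen--Macaulay and equidimensional. Then $\XX$ can be taken to be a noetherian module, and the $\EE^i$ are the functors $\mathcal{EXT}^i(-,\XX)$ of \cite[3.2--3.3]{GS}.
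\end{enumerate}
\end{theorem}

\subsection{}
By part (4), these two theorems contain \cite[Theorem~1.5]{GS}. Our $\XX$ deforms the dualizing complex of $X$, whereas the module used there deforms $\OO_X$.

One might hope to avoid the microlocal algebra by proving that partners always exist. This is false: Proposition~\ref{nopartner} gives a counterexample over every field of characteristic zero. The ring $R$ in that example is not reduced, and we do not decide whether there is one in which $R$ is a domain.

\subsection{Earlier work.}
For unital algebras, the equidimensionality theorem is due to Gabber, and Bj\"ork \cite{Bj} obtained pure good filtrations under an Auslander--Gorenstein hypothesis. Yekutieli and Zhang removed the Gorenstein hypothesis from Gabber's theorem by means of Auslander dualizing complexes; see \cite[Theorem~0.4]{YZ1} and \cite[Corollary~0.2]{YZ2}. Dualizing complexes are also known for differential quasi-coherent ringed schemes \cite{YZ3} and for deformation quantizations of complex manifolds \cite{KS}. For connected $\Z$-algebras indexed by all of $\Z$, local duality and dualizing complexes are studied in \cite{MN,Mi}. None of these settings includes all algebras satisfying (H).

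The closest precedent for Theorem~\ref{thmA}(2,3) is Vogan's codimension two argument \cite{Vo}, which was inspired by Gabber and adapted by Ginzburg \cite{Gi} to primitive ideals of unital filtered algebras. For regular holonomic microdifferential systems the splitting in part (2) is known; see the introduction to \cite{KV}. A commutative analogue is the theorem of Kalkbrener and Sturmfels on initial ideals of primes \cite{KaS}.

Our proof of Theorem~\ref{thmA} uses no duality over $S$. It adapts Langton's elementary modifications of lattices \cite{La}, in the form of \cite[Theorem~2.B.1]{HL}. For Theorem~\ref{thmB} we start from a formula of Avramov, Iyengar, Lipman and Nayak \cite{AILN}, which expresses a commutative dualizing complex through Hochschild homology. We show that a version of this formula, taken ``at $p=\infty$'', makes sense over $S$.

\subsection{Outline of the paper.}
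Sections~\ref{sec-filt} and~\ref{sec-comm} contain preliminaries, and Section~\ref{sec-pure} proves Theorem~\ref{thmA}. The microlocal algebra and the complex $\XX$ are constructed in Sections~\ref{sec-micro} and~\ref{sec-dual}. Section~\ref{sec-ss} proves Theorem~\ref{thmB}, and Section~\ref{sec-app} gives applications and the counterexample.

\section{Filtrations.}\label{sec-filt}
\standing{From now on $S$ satisfies (H). All $R$-modules are graded by degree and weight, and $N_n$, $N_{\geq n}$ and $N(n)$ refer to the degree. Shifts of the weight are suppressed. Homomorphism spaces, products and inverse limits of graded objects are taken in the graded sense.}

\subsection{}\label{rees}
For a finitely generated $R$-module $N$, put $\supp N=\{\fp\in X:N_\fp\neq0\}$ and $\dim N=\dim\supp N$. Thus $N$ is torsion exactly when $\supp N=\emptyset$. The dimension of a point of $X$ is that of its closure.

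Let $\wt S$ be the Rees algebra of $S$. It is graded by weight and is free over $\kk[t]$, where $t$ is central of weight one. Modules over $\wt S$ are always graded by weight. We have $\ol S:=\wt S/t\wt S=\Delta(R)$, so $\ol S$-modules are $R$-modules concentrated in degrees $\geq0$. The projective modules $\wt S_{*,p}=\bigoplus_u\wt S_{u,p}$ reduce to $R(-p)$ and are noetherian.

The functor $\spe L=L/(t-1)L$ from $\wt S$-modules to $S$-modules is exact. A \emph{lattice} for $M$ is a finitely generated $t$-torsion-free $\wt S$-module $L$ with $\spe L=M$. Lattices are the Rees modules of good filtrations, and $L/tL=\gr M$. Any two lattices are commensurable. As usual, it follows that $\Char M=\supp(L/tL)$ is independent of $L$, and that $\Char M=\Char M'\cup\Char(M/M')$ for $M'\subseteq M$.

\subsection{Remarks.}
(i) The weight grading is not mentioned in \cite{GS}, but it is no restriction under (H2). Record the grading on $R_1=\gr S_{p+1,p}$ by the map $\theta_p:R_1\to R_1[z]$, $a\mapsto\sum a_iz^i$. Since $ab=ba$, we have $\theta_{p+1}(a)\theta_p(b)=\theta_{p+1}(b)\theta_p(a)$ in the domain $R[z]$. Taking $a$ homogeneous for $\theta_{p+1}$ and $b$ homogeneous for $\theta_p$ shows that $\theta_{p+1}$ and $\theta_p$ differ by a power of $z$. Shifting the filtration on $S_{p,q}$ by suitable integers $n_p-n_q$ removes these powers, and changes no characteristic variety. The same argument applies to $R_0$. It also matches the gradings coming from $S$ and $T$ in (H3), where, as in \cite{GS}, the identifications respect multiplication.

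(ii) The $\Lambda$-directed algebras of \cite{GS} reduce to $\Z$-algebras. Under their form of (H2), with $X\neq\emptyset$, the monoid $\Lambda$ is finitely generated. Let $\delta$ be the sum of a finite set of generators. A finitely generated module satisfies $M_\lambda=S_{\lambda,n\delta}M_{n\delta}$ for $n\gg0$ and $\lambda\geq n\delta$. Hence restriction to the corner algebra $\bigoplus S_{p\delta,q\delta}$ preserves finite generation and detects torsion. It therefore induces an equivalence of quotient categories, which preserves characteristic varieties.

\subsection{}\label{nak}
Call a graded $\kk[t]$-module $H=\bigoplus H^w$ \emph{complete} if $\varprojlim$ and $\varprojlim^1$ vanish on the tower
$$\cdots\xrightarrow{\,t\,}H^{w-1}\xrightarrow{\,t\,}H^w.$$
The image of a map between complete modules is complete: its $\varprojlim$ embeds in that of the target, and its $\varprojlim^1$ is a quotient of that of the source. So complete modules are closed under kernels, cokernels and extensions. A complete module with $tH=H$ is zero.

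Modules whose weights are bounded below are complete. If $H$ is $t$-torsion-free, then $\widehat H=\varprojlim H/t^rH$ is complete and $t$-torsion-free, and $\widehat H/t\widehat H=H/tH$.

Let $A=\bigoplus A_{i,j}$ be a weight-graded $\kk[t]$-algebra with matrix multiplication and unital $A_{i,i}$. Assume that the $A_{i,j}$ are complete and $t$-torsion-free and that the modules $A_{*,j}/tA_{*,j}$ are noetherian. An $A$-module $H=\bigoplus H_i$ is called complete if each $H_i$ is. For a complex $E$ of $A$-modules, its \emph{reduction} $\ol E$ is $(A/tA)\otimes^L_AE$.

\begin{lemma}
We have $H^n(E)/tH^n(E)\subseteq H^n(\ol E)$. If $H^n(E)$ is complete, then:
\begin{enumerate}
\item $H^n(\ol E)_i=0$ implies $H^n(E)_i=0$;
\item if $H^n(\ol E)$ is finitely generated, so is $H^n(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ol E$ is the cone of $t$ on $E$, the inclusion comes from the long exact sequence. It gives (1). For (2), lift finitely many generators of $H^n(E)/tH^n(E)$. The resulting map from a finitely generated projective module to $H^n(E)$ has a complete cokernel on which $t$ is surjective.
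\end{proof}

\section{Commutative theory.}\label{sec-comm}

\subsection{}\label{omega}
Fix bihomogeneous elements $f_1,\dots,f_l\in R_m$, with $m>0$, that have no common zero in $X$. For $\emptyset\neq I\subseteq\{1,\dots,l\}$, put $R_I=R[f_i^{-1}:i\in I]$. Let
$$\Cech=\Bigl(\bigoplus_{|I|=1}R_I\to\bigoplus_{|I|=2}R_I\to\cdots\Bigr)$$
be the \v Cech complex, so that the cone of $N\to\Cech\otimes_RN$ is $\mathrm R\Gamma_{R_+}(N)[1]$. For finitely generated $N$, Serre's finiteness and vanishing theorems say that $H^i_{R_+}(N)_{\geq0}$ is a finitely generated $R_0$-module, and so is zero in large degrees.

Write $R$ as a quotient of a bigraded polynomial ring $Q$ in $n$ variables, and set
$$\omega=\RHom_Q(R,\Omega^n_Q)[n-d-1],\qquad N^\dagger=\RHom_R(N,\omega).$$
We represent the dualizing complex $\omega$ by a bounded complex of graded injective modules. The functor $(-)^\dagger$ is a duality on complexes with bounded, finitely generated cohomology.

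Let $N$ be a finitely generated module, and let $\fp\in X$ have dimension $r$. Since $R/\fp$ has Krull dimension $r+1$, local duality \cite[Chapter~V]{RD} says that the Matlis dual of $\Ext^i_R(N,\omega)_\fp$ is $H^{d-r-i}_{\fp}(N_\fp)$. This vanishes unless $0\leq d-r-i\leq\dim N-r$. Writing $\ell$ for length over $R_\fp$, we obtain
\begin{gather}
\dim\Ext^i_R(N,\omega)\leq d-i,\quad\text{and}\quad\Ext^i_R(N,\omega)\text{ is torsion if }i<d-\dim N;\label{est}\\
\ell\bigl(\Ext^{d-r}_R(N,\omega)_\fp\bigr)=\ell\bigl(H^0_\fp(N_\fp)\bigr).\label{len}
\end{gather}
The length in \eqref{len} is nonzero exactly when $\fp\in\Ass N$.

\subsection{}\label{chain}
The next lemma is a form of the finiteness of $S_2$-hulls.

\begin{lemma}
Let $r\in\Z$, and let $G_0\subseteq G_1\subseteq\cdots$ be finitely generated $R$-modules concentrated in degrees $\geq0$. Suppose that, for every $n$, we have $\dim G_n/G_0\leq r$ and each associated prime of $G_n$ is a point of $X$ of dimension at least $r+2$. Then the chain is eventually constant.
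\end{lemma}

\begin{proof}
If $r<0$, then $G_n/G_0$ is torsion while $H^0_{R_+}(G_n)=0$. So the $G_n/G_0$ form an increasing chain in the noetherian module $H^1_{R_+}(G_0)_{\geq0}$.

Let $r\geq0$ and put $E=\Ext^{d-r-1}_R(G_0,\omega)$. As $G_0$ has no associated prime of dimension $r+1$, \eqref{est} and \eqref{len} give $\dim E\leq r$. For $\fp$ of dimension $r$, there is an exact sequence
$$E_\fp\longrightarrow\Ext^{d-r}_R(G_n/G_0,\omega)_\fp\longrightarrow\Ext_R^{d-r}(G_n,\omega)_\fp=0.$$
By \eqref{len} again,
$$\sum_{\dim\fp=r}\ell\bigl((G_n/G_0)_\fp\bigr)\ \leq\sum_{\dim\fp=r}\ell(E_\fp)<\infty.$$
The left side is nondecreasing in $n$, so it is constant from some $n_0$ onwards. Then $\dim G_n/G_{n_0}\leq r-1$ for $n\geq n_0$, and we conclude by induction on $r$.
\end{proof}

\section{Purity and connectedness.}\label{sec-pure}
\standing{Fix a finitely generated $S$-module $M$, with image $\MM\neq0$ in $S\lqgr$. The subset $Z\subseteq X$ is either the set of points of dimension at most a given integer, or a union of irreducible components of $\Char M$.}

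\subsection{}\label{modif}
For a finitely generated $R$-module $N$, let $\Gamma_ZN$ be its largest submodule with support in $Z$. Explicitly, $\Gamma_ZN=H^0_{\mathfrak a}(N)$, where $\mathfrak a$ is the intersection of those associated primes of $N$ that do not belong to $X\smallsetminus Z$. Thus
$$\Ass(N/\Gamma_ZN)=\Ass N\cap(X\smallsetminus Z).$$

Starting from a lattice $L_0$ for $M$, define lattices $L_n\supseteq L_{n+1}\supseteq tL_n$ and $R$-modules $K_n,G_n$ by
$$K_n=L_{n+1}/tL_n=\Gamma_Z(L_n/tL_n),\qquad G_n=L_n/L_{n+1}.$$
Inclusion gives a map $K_{n+1}\to K_n$, and multiplication by $t$ gives a map $G_n\to G_{n+1}$. For both maps, the kernel and cokernel are isomorphic to
\begin{equation}\label{kc}
(L_{n+2}\cap tL_n)/tL_{n+1}\qquad\text{and}\qquad L_{n+1}/(L_{n+2}+tL_n).
\end{equation}
The kernel is supported in $Z$ and embeds in $G_n$, so it is zero. We therefore have chains $K_0\supseteq K_1\supseteq\cdots$ and $G_0\subseteq G_1\subseteq\cdots$ with
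\begin{equation}\label{supps}
\supp(G_n/G_0)=\supp(K_0/K_n)\subseteq Z,\qquad\Ass G_n=\Ass G_0.
\end{equation}
The second equality follows from the first, because $\Ass G_n\subseteq X\smallsetminus Z$.

\begin{lemma}
If $G_n=G_{n_0}$ for all $n\geq n_0$, then $M$ has a submodule $M'$ with $\Char M'=\supp K_{n_0}$ and $\Char(M/M')=\supp G_{n_0}$.
\end{lemma}

\begin{proof}
Renumber so that $n_0=0$, and put $L'=\bigcap_nL_n$. Both modules in \eqref{kc} now vanish for every $n$. From $L_{n+1}=L_{n+2}+tL_n$ and $tL_{n+1}\subseteq L_{n+2}$, induction gives
$$L_{n+1}=L_{n+2}+t^{n+1}L_0.$$
In particular $L_1=L_n+tL_0$ for all $n\geq1$. Since the weights of $L_0$ are bounded below, the displayed formula also shows that the chain $(L_n)$ is eventually constant in each weight. Hence $L_1=L'+tL_0$.

Suppose that $x\in L_0$ and $tx\in L'$. If $x\in L_n$, then $tx\in L_{n+2}\cap tL_n=tL_{n+1}$, so $x\in L_{n+1}$. Thus $x\in L'$, and $L_0/L'$ is $t$-torsion-free. It follows that $L'$ and $L_0/L'$ are lattices with reductions $K_0$ and $G_0$. Take $M'=\spe L'$.
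\end{proof}

\subsection{Proof of Theorem~\ref{thmA}.}
(1) Suppose that $M$ has a filtration as described. If $M'\subseteq M$ is not torsion, then $\gr M'\subseteq\gr M$ has associated primes in $X$, and they all have dimension $s$. So $\MM$ is $s$-homogeneous.

Conversely, let $\MM$ be $s$-homogeneous. Apply \ref{modif} to any lattice, with $Z$ the set of points of dimension at most $s-1$. The total length of $K_n$ at points of dimension $s-1$ is finite and nonincreasing. After renumbering, we may therefore assume that $\dim K_0/K_n\leq s-2$ for all $n$. By \eqref{supps}, Lemma~\ref{chain} applies with $r=s-2$, so the chain $(G_n)$ is constant from some $n_0$ onwards.

Lemma~\ref{modif} now gives a subobject of $\MM$ with characteristic variety $\supp K_{n_0}\subseteq Z$. This subobject is zero by homogeneity, so $K_{n_0}$ is torsion. Thus $L_{n_0}/tL_{n_0}$ has dimension $s$ and has no associated prime in $Z$, as required.

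(2) Apply \ref{modif} with $Z=V$, starting from a lattice provided by (1). By \eqref{supps}, $\Ass G_n$ consists of the generic points of $W$, and $\supp(G_n/G_0)\subseteq V\cap W$. Lemmas~\ref{chain} and~\ref{modif} give $\MM_V\subseteq\MM$ with $\Char\MM_V\subseteq V$ and $\Char(\MM/\MM_V)=W$. These two varieties cover $\Char\MM$, so $\Char\MM_V=V$.

Construct $\MM_W$ in the same way. The object $\MM_V\cap\MM_W$ is supported in $V\cap W$, so it is zero by homogeneity. Finally, $\MM/(\MM_V\oplus\MM_W)$ is a quotient of both $\MM/\MM_V$ and $\MM/\MM_W$.

(3) Equidimensionality follows from (1). Connectedness follows from (2), since a uniform object contains no direct sum of two nonzero subobjects.\qed

\section{The microlocal algebra.}\label{sec-micro}

\subsection{}\label{micro}
We first carry over to $\Z$-algebras the algebraic microlocalization of \cite{AVV}. Regard $\wt S$ as a category with objects $\N$, in which $\wt S_{p,q}$ is the space of morphisms $q\to p$.

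\begin{lemma}
For $\emptyset\neq I\subseteq\{1,\dots,l\}$ there are graded $\kk[t]$-linear categories $\wt S^I$ with objects $\N$, and compatible functors $\wt S\to\wt S^I\to\wt S^J$ for $I\subseteq J$, with the following property. For all $p,q\geq0$, the module $\wt S^I_{p,q}$ is complete and $t$-torsion-free with reduction $(R_I)_{p-q}$, compatibly with composition and with these functors.
\end{lemma}

\begin{proof}
Let $\Sigma_I$ consist of the homogeneous morphisms that lift monomials in the $f_i$ with $i\in I$. It is closed under composition. Call a module \emph{$\Sigma_I$-torsion} if each element of each component $M_p$ is killed by a member of $\Sigma_I$ with source $p$. Such modules are closed under subquotients and extensions.

Let $\sigma:q\to p$ belong to $\Sigma_I$, and let $r\geq1$. Consider right multiplication by $\sigma$ as a map $\wt S_{*,p}/t^r\to\wt S_{*,q}/t^r$. Its kernel and cokernel have finite filtrations whose factors are $R$-modules killed by the monomial $\ol\sigma$. So both are $\Sigma_I$-torsion. These are exactly the cancellation and Ore conditions for a calculus of left fractions in $\wt S/t^r$.

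The morphisms $q\to p$ in the localized category are therefore obtained by applying to $\wt S_{*,q}/t^r$ the filtered colimit
$$M\longmapsto\varinjlim_{(p\to p')\in\Sigma_I}M_{p'}.$$
This functor is exact, and it equals $(M\otimes_RR_I)_p$ when $tM=0$. Hence the localized categories are flat over $\kk[t]/(t^r)$, are reductions of one another, and have the required reduction modulo $t$. Let $\wt S^I$ be their inverse limit. The functors come from the inclusions $\Sigma_I\subseteq\Sigma_J$.
\end{proof}

\subsection{Definition.}\label{Tdef}
Let $A_I=\bigoplus_{0\leq a,b<m}\wt S^I_{a,b}$. Its reduction $\ol A_I$ is a finite algebra over $(R_I)_0$. Being complete, $A_I$ is therefore graded noetherian on both sides. Put
$$\wt T=\bigoplus_{I\subseteq J}\wt T_{J,I},\qquad\wt T_{J,I}=A_J^{\rm op},\qquad\wt B_{p,I}=\bigoplus_{0\leq b<m}\wt S^I_{p,b},$$
where $\wt T$ has matrix multiplication defined through the maps $A_I\to A_J$.

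A left $\wt T$-module is a family of right $A_I$-modules $N_I$ with compatible maps $N_I\to N_J$. Thus $\wt T$ is graded left noetherian, and $\wt B$ is an $\wt S\otimes_{\kk[t]}\wt T$-module. The \emph{microlocal algebra} of $S$, for the chosen $f_i$, is $T=\wt T/(t-1)$. A $\wt T$-module $N$ is \emph{coherent} if it is finitely generated and all the maps $N_I\otimes_{A_I}A_J\to N_J$ are isomorphisms.

\begin{lemma}
Coherent modules are closed under kernels, cokernels and extensions. A complex with bounded, finitely generated cohomology has coherent cohomology if and only if its reduction does.
\end{lemma}

\begin{proof}
We claim that $\Tor_1^{A_I}(N,A_J)=0$ for every finitely generated graded $N$. If $tN=0$, this group equals $\Tor_1^{\ol A_I}(N,\ol A_J)$, which vanishes because $\ol A_J$ is a central localization of $\ol A_I$. If $N$ is $t$-torsion-free, it follows that $t$ is surjective on the finitely generated $A_J$-module $\Tor_1^{A_I}(N,A_J)$. This module is complete, so it is zero. The claim follows by taking extensions.

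Thus $-\otimes_{A_I}A_J$ is exact, which gives the first assertion. For the second, given a complex $E$, apply Lemma~\ref{nak}(1) to the cone of $E_I\otimes_{A_I}A_J\to E_J$.
\end{proof}

Let $T\lcoh$ be the full subcategory of $T$-modules of the form $\spe L$ with $L$ coherent. Factoring out the $t$-torsion, we may take $L$ to be $t$-torsion-free, and we then call it a lattice. Every morphism lifts to the lattices after multiplication by a power of $t$. By the lemma, $T\lcoh$ is therefore closed under kernels and cokernels.

\subsection{Notation.}\label{common}
We shall treat partners and microlocal algebras together. For a partner, let $\wt T$ and $\wt B$ be the Rees objects, and let ``coherent'' mean finitely generated. We take $e$ so large that
\begin{equation}\label{elarge}
\mathrm R\Gamma_{R_+}(\omega)\text{ is acyclic in degrees }\geq e.
\end{equation}
The letter $j$ denotes an index for $T$: an integer $q\geq0$ for a partner, and a subset $I$ in the microlocal case. Define flat $R$-modules
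$$P_q=R(q+e),\qquad P_I=\bigoplus_{0\leq b<m}R_I(-b).$$
In both cases $\ol T_{j',j}$ acts by $R$-linear maps $P_j\to P_{j'}$, and $\ol B_{*,j}=(P_j)_{\geq0}$. So there is an exact functor from $R$-modules to $\ol T$-modules,
$$\rho(N)=\bigoplus_j(N\otimes_RP_j)_0.$$

The coherent $\ol T$-modules are exactly the $\rho(N)$ with $N$ finitely generated. For a partner this is clear, as $\rho(N)=N(e)_{\geq0}$. In the microlocal case $R_I$ has a unit of degree $m$, so right $\ol A_I$-modules are equivalent to graded $R_I$-modules. A coherent $\ol T$-module is thus a bigraded coherent sheaf on $\Spec R\smallsetminus V(R_+)$. For $N$ take a finitely generated submodule of its sections that generates it.

Set $\supp\rho(N)=\supp N$, and call $\rho(N)$ \emph{torsion} if this set is empty. In the microlocal case torsion modules are zero. As in \ref{rees}, lattices define $\Char$ and $\chdim$ on $T\lcoh$, with the same behaviour in exact sequences. By completeness, only the zero object has empty characteristic variety.

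\section{The dualizing complex.}\label{sec-dual}
\standing{In this section and the next, $T$ is the microlocal algebra of $S$ or a partner, with the notation of \ref{common}.}

\subsection{}\label{ailn}
Let $R^{\rm e}=R\otimes_\kk R$, and let $\mathsf{Bar}$ be the bar resolution of $R$. For an $R^{\rm e}$-module $E$, its Hochschild complex $\Hoch(E)=E\otimes_{R^{\rm e}}\mathsf{Bar}$ is a complex of $R^{\rm e}$-modules. We need a graded form of the formula from \cite{AILN}, and include a proof.

\begin{lemma}
Let $P$ be a finite direct sum of shifts of the modules $R_I$. There is a chain of $R^{\rm e}$-linear quasi-isomorphisms, natural in $P$, between $\Hoch(\Hom_\kk(R,P))$ and $\omega[d+1]\otimes_RP$.
\end{lemma}

\begin{proof}
Let $Q'$ be the localization of $Q$ at a bihomogeneous element, possibly $1$, and put $R'=Q'\otimes_QR$. Since $R$ has a finite free resolution over $Q$, we have $\Hom_\kk(R,Q')\otimes^L_QR\simeq\Hom_\kk(R,R')$, where $Q$ acts through $Q'$. Associativity of the tensor product gives the first isomorphism below. The second is the self-duality of the Koszul resolution of $Q$ over $Q^{\rm e}$.
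\begin{align*}
\Hom_\kk(R,R')\otimes^L_{R^{\rm e}}R
&\simeq\Hom_\kk(R,Q')\otimes^L_{Q^{\rm e}}Q\\
&\simeq\RHom_{Q^{\rm e}}\bigl(Q,\Hom_\kk(R,Q')\bigr)\otimes_Q\Omega^n_Q[n]\\
&\simeq\RHom_Q(R,Q')\otimes_Q\Omega_Q^n[n]\ \simeq\ \omega[d+1]\otimes_RR'.
\end{align*}
These isomorphisms hold in the derived category of $R$ and are compatible with $Q\to Q'$. Hence the natural map
$$\Hoch(\Hom_\kk(R,R))\otimes_RP\longrightarrow\Hoch(\Hom_\kk(R,P))$$
is a quasi-isomorphism. Here the tensor product uses the action of $R$ on the target.

Now let $F$ be a free $R^{\rm e}$-resolution of $\Hom_\kk(R,R)$. By the case $Q'=Q$, there are quasi-isomorphisms
$$\Hoch(\Hom_\kk(R,R))\longleftarrow F\otimes_{R^{\rm e}}\mathsf{Bar}\longrightarrow F\otimes_{R^{\rm e}}R\longrightarrow\omega[d+1].$$
Tensor these with the flat module $P$.
\end{proof}

\subsection{}\label{germ}
For an $R$-module $P$, put $\Germ(P)=\varinjlim_u\Hom_\kk(R_{\geq u},P)$. This is an exact functor to $R^{\rm e}$-modules, and it kills modules that vanish in large degrees.

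\begin{lemma}
There is a chain of $\ol S\otimes\ol T$-linear quasi-isomorphisms between
$$\bigoplus_{p\geq0,\,j}\Hoch(\Germ(P_j))_p\qquad\text{and}\qquad\bigoplus_{p\geq0,\,j}(\omega[d+1]\otimes_RP_j)_p.$$
Here $\ol S$ acts on $\Germ(P_j)$ through the source $R$.
\end{lemma}

\begin{proof}
First let $P$ be an $R_I$-module, and let $i\in I$. On the kernel of the surjection $\Hom_\kk(R,P)\to\Germ(P)$, the element $f_i\otimes1$ acts locally nilpotently and $1\otimes f_i$ acts bijectively. Their difference thus acts bijectively on the kernel. It also kills $R$, so the Hochschild complex of the kernel is acyclic.

Next, the cone of $P_j\to\Cech\otimes_RP_j$ is acyclic in large degrees. Passing to total complexes, we get quasi-isomorphisms
$$\Hoch(\Germ(P_j))\longrightarrow\Hoch(\Germ(\Cech\otimes_RP_j))\longleftarrow\Hoch(\Hom_\kk(R,\Cech\otimes_RP_j)).$$
Lemma~\ref{ailn} connects the last complex to $\omega[d+1]\otimes_R\Cech\otimes_RP_j$.

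Finally, $\omega\otimes_RP_j\to\omega\otimes_R\Cech\otimes_RP_j$ is a quasi-isomorphism in degrees $\geq0$. For $P_I$ this holds because some $f_i$ acts invertibly, and for $P_q$ it is \eqref{elarge}. All the maps used are $R^{\rm e}$-linear and natural in $P_j$.
\end{proof}

\subsection{}\label{quant}
The advantage of the Hochschild complex of germs is that it can be written down over $\wt S$.

\begin{proposition}
There is a bounded complex $\wt\XX$ of complete, $t$-torsion-free $\wt S\otimes_{\kk[t]}\wt T$-modules whose reduction is isomorphic, in the derived category of $\ol S\otimes\ol T$-modules, to
$$\ol\XX=\bigoplus_{p\geq0,\,j}(\omega\otimes_RP_j)_p.$$
\end{proposition}

\begin{proof}
Write $\prod'_uE_u=\prod_{u\geq0}E_u\big/\bigoplus_{u\geq0}E_u$. For $M=\wt S_{*,p}$ and $N=\wt B_{*,j}$, define
$$C_r(M,N)=\bigoplus_{n_1,\dots,n_r\geq0}\ {\prod_u}'\ \Bigl(\Hom_{\kk[t]}(M_{u_r},N_{u_0})\otimes\wt S_{u_r,u_{r-1}}\otimes\cdots\otimes\wt S_{u_1,u_0}\Bigr).$$
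Here $u_i=u+n_1+\dots+n_i$, and the tensor products are over $\kk[t]$. Give this the Hochschild differential
\begin{align*}
\partial(\phi\otimes a_1\otimes\cdots\otimes a_r)={}&\phi a_1\otimes a_2\otimes\cdots\otimes a_r+\sum_{i=1}^{r-1}(-1)^i\phi\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\\
&+(-1)^ra_r\phi\otimes a_1\otimes\cdots\otimes a_{r-1}.
\end{align*}
The last term replaces $u$ by $u+n_1$, which is well defined on $\prod'$.

The construction is $\kk[t]$-linear, contravariant in $M$ and covariant in $N$. Hence
$$C=\bigoplus_{p,j}C_\bullet(\wt S_{*,p},\wt B_{*,j}),$$
with $C_r$ in cohomological degree $-r$, is a complex of $\wt S\otimes_{\kk[t]}\wt T$-modules. The $\wt S_{u,v}$ are free over $\kk[t]$, the module $\wt B$ is $t$-torsion-free, and $\prod'$ is exact. So $C$ is $t$-torsion-free, and $C/tC$ is given by the same formula over $\kk$, with $\ol S$ and $\ol B$ in place of $\wt S$ and $\wt B$.

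To identify $C/tC$, fix $p$ and $j$. For a bigraded vector space $V$ concentrated in degrees $\geq0$, put
$$\Phi(R\otimes V\otimes R)=\bigoplus_{n\geq0}{\prod_u}'\Bigl(\Hom_\kk\bigl(R_{u+n-p},(P_j)_u\bigr)\otimes_\kk V_n\Bigr).$$
A homomorphism between such free $R^{\rm e}$-modules, say $v\mapsto\sum a\otimes v'\otimes b$, induces the map $\phi\otimes v\mapsto\sum b\phi a\otimes v'$. On the $n$th summand this changes $u$ by at most $n$, so it is well defined. Thus $\Phi$ is an additive functor, and the $(p,j)$ component of $C/tC$ is $\Phi(\mathsf{Bar})$.

There is a natural transformation $(\Germ(P_j)\otimes_{R^{\rm e}}-)_p\to\Phi$, which is bijective when $V$ is finite dimensional. Since $R^{\rm e}$ is noetherian, $\mathsf{Bar}$ is homotopy equivalent to a resolution by finitely generated free modules of this form. Therefore
$$\Hoch(\Germ(P_j))_p\longrightarrow\Phi(\mathsf{Bar})$$
is a quasi-isomorphism. These maps commute with $\ol S$ and $\ol T$, so Lemma~\ref{germ} gives $C/tC\simeq\ol\XX[d+1]$.

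Complete each component of $C[-d-1]$ in the $t$-adic topology. The resulting complex $Y$ is bounded above and has reduction $\ol\XX$. By Lemma~\ref{nak}(1), its cohomology is bounded. For $a\ll0$, let $\wt\XX$ be the quotient obtained by replacing $Y^a$ by its image in $Y^{a+1}$, and all earlier terms by zero. This complex is quasi-isomorphic to $Y$, and its terms are complete and $t$-torsion-free.
\end{proof}

We define $\XX=\spe\wt\XX$.

\section{The double Ext spectral sequence.}\label{sec-ss}

\subsection{}\label{classical}
Write $D_S=\RHom_{\wt S}(-,\wt\XX)$ and $D_T=\RHom_{\wt T}(-,\wt\XX)$. These are taken componentwise, so that $D_S(M)_j=\RHom_{\wt S}(M,\wt\XX_{*,j})$. Define $\ol D_S$ and $\ol D_T$ in the same way from $\ol\XX$.

Call a complex \emph{finite} if its cohomology is bounded and is finitely generated, on the $S$ side, or coherent, on the $T$ side. Call it \emph{negligible} if, in addition, its cohomology is torsion. Over the microlocal algebra, negligible means acyclic.

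\begin{lemma}
The functors $\ol D_S$ and $\ol D_T$ preserve finite complexes and negligible complexes. On finite complexes, the biduality maps $1\to\ol D_T\ol D_S$ and $1\to\ol D_S\ol D_T$ have negligible cones. For a finitely generated $\ol S$-module $M$ and a finitely generated $R$-module $N$,
$$\supp H^i(\ol D_SM)=\supp\Ext^i_R(M,\omega),\qquad\supp H^i(\ol D_T\rho N)=\supp\Ext^i_R(N,\omega).$$
\end{lemma}

\begin{proof}
We have $\ol D_S(R(-p))=\ol\XX_{p,*}=\rho(\omega(p))$ for $p\geq0$. Taking projective resolutions gives
\begin{equation}\label{DS}
\ol D_S(M)=\rho(M^\dagger)
\end{equation}
for every finite complex $M$ of $\ol S$-modules.

Let $N$ be a complex of $R$-modules with bounded, finitely generated cohomology. Evaluation gives an $\ol S\otimes\ol T$-linear pairing $(N^\dagger)_{\geq0}\otimes_\kk\rho(N)\to\ol\XX$. This has two adjoint maps
$$\alpha:\rho(N)\longrightarrow\ol D_S\bigl((N^\dagger)_{\geq0}\bigr),\qquad\beta:(N^\dagger)_{\geq0}\longrightarrow\ol D_T(\rho N).$$
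We claim that both have negligible cones.

By \eqref{DS}, $\alpha$ is obtained by applying $\rho$ to $N\simeq N^{\dagger\dagger}\to((N^\dagger)_{\geq0})^\dagger$. Since $(-)^\dagger$ preserves complexes with finitely generated torsion cohomology, the claim holds for $\alpha$. If $T$ is a partner, then $\beta$ is the map $(N^\dagger)_{\geq0}\to((N_{\geq e})^\dagger)_{\geq0}$, and the same reasoning applies.

In the microlocal case, resolve $N$ by a complex $F$ of finitely generated free modules. Let $\rho^IF\subseteq\rho F$ be the sum of the components with index $J\supseteq I$. It is induced from the complex $(\rho F)_I$ of projective $\ol A_I$-modules, so its terms are projective. The sequence
$$\cdots\longrightarrow\bigoplus_{|I|=2}\rho^IF\longrightarrow\bigoplus_{|I|=1}\rho^IF\longrightarrow\rho F\longrightarrow0$$
is exact, because its $J$-component is $(\rho F)_J$ tensored with the augmented chain complex of a simplex. Moreover,
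$$\Hom_{\ol T}\bigl(\rho^IF,\rho(\omega(p))\bigr)=\bigl(R_I\otimes_R\Hom_R(F,\omega)\bigr)_p.$$
Thus $\beta$ is the map $(N^\dagger)_{\geq0}\to(\Cech\otimes_RN^\dagger)_{\geq0}$. Its cone is $\mathrm R\Gamma_{R_+}(N^\dagger)_{\geq0}[1]$, which is negligible by \ref{omega}. This proves the claim.

The claim and \eqref{DS} give the formulas for supports. They also give the first assertion for modules, and hence for complexes. Finally, if $\eta$ denotes the relevant biduality map, then
$$\beta=\ol D_T(\alpha)\circ\eta,\qquad\alpha=\ol D_S(\beta)\circ\eta.$$
So $\eta$ has a negligible cone on $(N^\dagger)_{\geq0}$ and on $\rho(N)$. Every finitely generated $\ol S$-module $M$ has the first form, with $N=M^\dagger$, and every coherent $\ol T$-module has the second. The statement for finite complexes follows by truncation.
\end{proof}

\subsection{}\label{bidual}
We now lift this duality.

\begin{proposition}
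The functors $D_S$ and $D_T$ preserve finite complexes. On finite complexes, both biduality maps have negligible cones.
\end{proposition}

\begin{proof}
Represent a finite complex $E$ by a bounded above complex $F$ of finite sums of modules $\wt S_{*,p}$, respectively $\wt T_{*,j}$. Let $D$ be the appropriate functor. The terms of $DE=\Hom(F,\wt\XX)$ are finite sums of components of $\wt\XX$. They are therefore complete and $t$-torsion-free, and $\ol{DE}=\ol D\,\ol E$. Lemmas~\ref{classical}, \ref{nak} and~\ref{Tdef} show that $DE$ is finite.

Choose a resolution $F'\to DE$ of the same kind. The biduality map is
$$F\longrightarrow\Hom\bigl(\Hom(F,\wt\XX),\wt\XX\bigr)\longrightarrow\Hom(F',\wt\XX),$$
and the reduction of this composite is the biduality map of $\ol E$. Its cone is thus a finite complex with complete terms and negligible reduction. By Lemma~\ref{nak}(1), the cone is negligible.
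\end{proof}

\subsection{Proof of Theorem~\ref{thmB}.}
Let $L$ be a lattice for a finitely generated $S$-module $M$. The functor $\spe$ is exact and preserves the projective resolutions used above, so $\Ext^i_S(M,\XX)=\spe H^i(D_SL)$. By Proposition~\ref{bidual}, this defines an object of $T\lcoh$.

A lattice for it is $H^i(D_SL)$ modulo its $t$-torsion. By Lemma~\ref{nak}, the reduction of this lattice is a subquotient of $H^i(\ol D_S(L/tL))$. Hence Lemma~\ref{classical} gives
$$\Char\Ext^i_S(M,\XX)\subseteq\supp\Ext^i_R(\gr M,\omega).$$
The same argument applies on the $T$ side. In particular, the Ext functors preserve torsion modules. By their long exact sequences, they descend to functors $\EE^i_S$ and $\EE^i_T$. For an object $\NN$ of either category, \eqref{est} now yields
\begin{equation}\label{bounds}
\chdim\EE^i(\NN)\leq d-i,\qquad\EE^i(\NN)=0\ \text{ unless }\ d-\chdim\NN\leq i\leq d.
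\end{equation}

(1) Applying $\spe$ to Proposition~\ref{bidual} shows that
$$M\longrightarrow\RHom_T\bigl(\RHom_S(M,\XX),\XX\bigr)$$
is an isomorphism on cohomology modulo torsion. The canonical filtration of $\RHom_S(M,\XX)$ is finite. Its hyper-Ext spectral sequence, viewed in $S\lqgr$, is the required one.

(2) By \eqref{bounds} we have $\chdim\NN\leq d-q$. By \eqref{bounds} again, $\EE^p_T(\NN)=0$ for $p<q$.

(3) By (1), some $\EE^i_S(\MM)$ is nonzero. Let $g$ be the least such $i$. Then $g\geq d-\chdim\MM$ by \eqref{bounds}. By (1), $\MM$ has a finite filtration whose factors are subquotients of the $\EE^p_T\EE^p_S(\MM)$ with $p\geq g$. So \eqref{bounds} also gives $\chdim\MM\leq d-g$.

These three arguments are symmetric in $S$ and $T$.

(4) Under the extra assumptions, $R_\fp$ is Cohen--Macaulay of dimension $d-r$ for each $\fp\in X$ of dimension $r$. By local duality, $H^i(\omega)$ is torsion for $i\neq0$. Enlarge $e$ so that these modules vanish in degrees $\geq e$, and so that $H^0(\omega)_{\geq e}$ is generated in degree $e$. Then the cohomology of $\ol\XX$ is a single finitely generated module in cohomological degree zero. By Lemma~\ref{nak}, applied to $\wt S\otimes_{\kk[t]}\wt T$, the same holds for $\wt\XX$. So we may replace $\XX$ by the noetherian module $H^0(\XX)$.

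Let $\pi$ be the quotient functor from all graded $S$-modules to their quotient by direct limits of torsion modules. By \cite[3.2--3.3]{GS}, $\mathcal{EXT}^i(\pi M,\XX)$ is the image in $T\lqgr$ of $\bigoplus_q\Ext^i(\pi M,\pi\XX_{*,q})$. As $S$ is locally noetherian, this torsion class is closed under essential extensions. So, as for graded rings \cite[Proposition~7.2]{AZ},
$$\Ext^i(\pi M,\pi\XX_{*,q})=\varinjlim_n\Ext^i_S(M_{\geq n},\XX_{*,q}).$$
It therefore suffices to show that $\RHom_S(-,\XX)$ kills finitely generated torsion modules.

If $N$ is a finitely generated torsion $R$-module in degrees $\geq0$, then $N^\dagger=\RHom_R(N,\mathrm R\Gamma_{R_+}\omega)$. By \eqref{elarge}, this is acyclic in degrees $\geq e$. Thus $\ol D_SN=0$ by \eqref{DS}, and Lemma~\ref{nak}(1) gives the required vanishing. The argument for $T$ is identical.\qed

\section{Applications and an example.}\label{sec-app}

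\subsection{}
We first apply Theorem~\ref{thmA} to modules over rings.

\begin{corollary}
Let $U$ be one of the following algebras.
\begin{enumerate}
\item An $\N$-filtered algebra with $\gr U$ commutative and finitely generated, with $X=\Spec\gr U$.
\item The algebra $U_\lambda$ attached to a conical symplectic resolution $X$, where $(X,\lambda)$ is localizing in the sense of \cite[9.3]{GS}. This includes the spherical Cherednik algebras of \cite[Corollary~9.9]{GS}, with $X=\mathrm{Hilb}^n\mathbb C^2$.
\end{enumerate}
If $M$ is a simple $U$-module or a prime factor ring of $U$, then $\Char M\subseteq X$ is equidimensional and connected in codimension one.
\end{corollary}

\begin{proof}
In both cases the category of finitely generated $U$-modules is equivalent to $S\lqgr$ for some $S$ satisfying (H), and the equivalence preserves $\Char$. In case (1), take $S_{p,q}=U$ and $R=(\gr U)[z]$, and use \cite[Proposition~2.9]{GS}. For case (2), see \cite[9.6--9.7]{GS}. So Theorem~\ref{thmA}(3) deals with simple modules.

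In a prime factor ring $M$, choose a uniform left ideal, and inside it a nonzero left ideal $I$ of least characteristic dimension. Then $I$ is uniform and homogeneous. By Goldie's theorem, $M$ embeds in a finite direct sum of copies of $I$. Thus $\Char M=\Char I$, and Theorem~\ref{thmA}(3) applies again.
\end{proof}

The codimension is best possible. Over the complex Weyl algebra $U$, the simple module $U/U(x\partial-\frac12)$ has characteristic variety $\{x\xi=0\}$, which is disconnected by removing a point.

\subsection{}\label{nopartner}
The final example is a noncommutative variation on the nonprojective thickening of the plane in \cite[Exercise~III.5.9]{Ha}.

\begin{proposition}
If $\kk$ has characteristic zero, there is a $\Z$-algebra that satisfies {\rm(H)} and has no partner.
\end{proposition}

\begin{proof}
\emph{Step 1: an equation.} Let $K=\kk[x,x^{-1}]$, $E=K^8$ and $E'=K^4\oplus K/(x-1)$. For $v=(a_1,\dots,a_4,b_1,\dots,b_4)\in E$, define elements of $E'$ by
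$$c=(0;1),\qquad\lambda(v)=\bigl((a_i+b_i)_i\,;\,0\bigr),\qquad\mu(v,v)=\Bigl(\bigl((x-1)a_ib_i\bigr)_i\,;\ \sum_ia_i(1)^2\Bigr),$$
where $\mu$ is symmetric and $K$-bilinear. For $n\in\Z$, consider the equation
\begin{equation}\label{dioph}
nc+\lambda(v)+\mu(v,v)=0.
\end{equation}
Its first four coordinates say that $1+(x-1)a_i$ is a unit of $K$ with inverse $1+(x-1)b_i$. Such a unit is $x^{k_i}$ for an arbitrary integer $k_i$, and then $a_i(1)=k_i$. The last coordinate becomes $n+\sum k_i^2=0$. By the four squares theorem, \eqref{dioph} is solvable if and only if $n\leq0$.

\emph{Step 2: a sheaf of algebras.} Let $Y=\mathbb P^2_K$, with coordinates $y_0,y_1,y_2$. Put $\Omega^i=\Omega^i_{Y/K}$, $g_{ij}=y_i/y_j$ and $\eta_{ij}=dg_{ij}/g_{ij}$. The wedge product and $\mu$ make
$$\OO_Y\oplus(\Omega^1\otimes_KE)\oplus(\Omega^2\otimes_KE')$$
a graded $\OO_Y$-algebra. On the overlaps of the standard charts, it has derivations
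$$\delta_{ij}(g,u,w)=\bigl(0,\,0,\ \eta_{ij}\wedge(dg\otimes c+\lambda(u))\bigr).$$
The automorphisms $\theta_{ij}=1+\delta_{ij}$ satisfy the cocycle condition. Regluing by them gives a sheaf $\cA$ of $K$-algebras, with a central square-zero ideal $\mathcal J=\Omega^2\otimes E'$. Its units form a central extension
$$0\longrightarrow\mathcal J\longrightarrow\cA^\times\longrightarrow\OO_Y^\times\times(\Omega^1\otimes E)\longrightarrow1.$$

Every class in $H^1(Y,\Omega^1\otimes E)$ has the form $(\eta_{ij}\otimes v)$ with $v\in E$. Lift the cocycle $(g_{ij}^n,\eta_{ij}\otimes v)$ to $\gamma_{ij}=g_{ij}^n(1+\eta_{ij}\otimes v)$, written in the $i$th chart. Then
$$\gamma_{01}\,\theta_{01}(\gamma_{12})\,\gamma_{02}^{-1}=1+(\eta_{01}\wedge\eta_{12})\otimes\bigl(nc+\lambda(v)+\mu(v,v)\bigr).$$
The class of $\eta_{01}\wedge\eta_{12}$ is a basis for $H^2(Y,\Omega^2)$. So the obstruction to lifting this cocycle vanishes exactly when \eqref{dioph} holds. By Step~1, \emph{$\OO_Y(n)$ lifts to a locally free left $\cA$-module of rank one if and only if $n\leq0$.}

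\emph{Step 3: the $\Z$-algebra.} Filter $\cA$ by
$$F_{-4}=0,\qquad F_{-3}=F_{-2}=\mathcal J,\qquad F_{-1}=\ker(\cA\to\OO_Y),\qquad F_0=\cA.$$
Since $F_{-1}F_{-1}\subseteq F_{-3}$, the sheaf $\gr\cA$ is the structure sheaf of the trivial square-zero extension $X$ of $Y$ by $(\Omega^1\otimes E)\oplus\mathcal J$. For $p\geq0$, choose a lift $\cL_p$ of $\OO_Y(-p)$, and filter it by $F_i\cL_p=(F_{i+3p}\cA)\cL_p$. Put
$$S_{p,q}=\Hom_{\cA}(\cL_p,\cL_q)\qquad(p\geq q),$$
with maps written on the right. The induced filtration on $S$ is nonnegative.

We have $H^1(X,\OO_X(n))=0$ for $n\geq1$, and $H^0(X,\OO_X)=K$ lifts to the centre of $\cA$. Hence $\gr S=\Delta(R)$, where $R=\bigoplus_{n\geq0}H^0(X,\OO_X(n))$. So (H) holds.

If $S$ had a partner, then $N=B_{*,1}$ would be a well-filtered $S$-module with $\gr N=R(n)_{\geq0}$, where $n=e+1>0$. Lift a free resolution of $\gr N$ to a filtered resolution of $N$, and replace each $S_{*,p}$ in it by $\cL_p$. This gives a complex of sheaves with finite filtrations, whose associated graded complex resolves $\OO_X(n)$. Its differentials are therefore strict, and its zeroth homology $\cL$ satisfies $\gr\cL\cong\OO_X(n)$. Lifting local generators shows that $\cL$ is a locally free left $\cA$-module of rank one that lifts $\OO_Y(n)$. This contradicts Step~2.
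\end{proof}

\end{document}
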